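\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
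\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wcy}{\cW^{\mathrm{cy}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\AFc}{\mathcal{AF}}
\newcommand{\cAF}{{}_c\mathcal{AF}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\AF}{AF}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\eis}{eis}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HZ}{HZ}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spe}{sp}

\title{Asai--Flach classes over the eigenvariety, without smoothing}
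\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real quadratic field and $p$ any prime. We interpolate the Asai--Flach classes of Hilbert modular forms over $F$ by one Galois cohomology class on the whole eigenvariety, with no auxiliary smoothing factor. The class is regular outside a subvariety of codimension two, which we identify with the locus of distinguished forms. Its residue there is the derivative of the Galois representation applied to a Hirzebruch--Zagier class. Over a Hida family containing no distinguished form, the class is integral. The residue formula also shows that the Asai--Flach classes of base-change forms of small slope are non-trivial, however $p$ decomposes in $F$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Applications of an Euler system usually need its classes at twists where no geometric construction is known, and these twists are reached by $p$-adic deformation. For Beilinson--Flach elements, such deformations were constructed over Hida families by Bertolini--Darmon--Rotger \cite{BDR} and Kings--Loeffler--Zerbes \cite{KLZ}, and over Coleman families by Loeffler--Zerbes \cite{LZ16}.

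This paper concerns the Asai--Flach classes of Lei--Loeffler--Zerbes \cite{LLZ}, which are attached to a Hilbert eigenform $\Pi$ over a real quadratic field $F$ of discriminant $D$. Loeffler and Sheth \cite[Theorem C]{LS} have deformed them in weight, and their theorem is used in the work of Grossi--Loeffler--Zerbes \cite{GLZ} on the Bloch--Kato conjecture. They assume that $p$ is odd and unramified in $F$, and that $\Pi$ is unramified and ordinary at $p$. Over a small disc in weight space they then obtain a class whose value at the weight $(k_1,k_2,t_1,t_2)$ and the twist $h=t_1+t_2+j$, for $0\le j\le\min(k_1,k_2)$, is
\begin{equation}\label{eq:LS}
 \big(c^2-c^{2(h-w)}\omega_\Pi(c)\big)\cdot\Big(1-\frac{p^h}{\alpha_p}\Big)\cR(p^{-1-h})\cdot
 \frac{\AF^{[\Pi,j]}_{\text{\'et}}}{(-\sqrt D)^j\,j!\binom{k_1}{j}\binom{k_2}{j}} .
\end{equation}
Here $w=k_i+2t_i$, the polynomial $(1-\alpha_pX)\cR(X)$ is the Asai Euler factor at $p$, and $c$ is an auxiliary integer.

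The first factor in \eqref{eq:LS} comes from the smoothing of Siegel units, and it loses information. For trivial nebentype it vanishes at $h=w+1$ for every $c$, and this twist is critical whenever $k_1\ne k_2$. The best form of the theorem would delete this factor, allow every prime, and cover every family of finite slope. We prove that this statement holds away from the distinguished forms and fails at them, and we compute the failure exactly.

\subsection{Overview of results}

Let $p$ be any prime. Fix a tame datum, that is, a level $K^p$ and a Schwartz function $\Phi$ away from $p$ (Definition \ref{def:tame}). The \emph{standard} datum is the one of level $U_1(\mathfrak N)$ used in \cite{LS}. Let $\cE$ be the eigenvariety of tame level $K^p$, let $\Wcy$ be the space of cyclotomic characters $h$, and let $\chi$ be the $p$-adic cyclotomic character. The cohomology of the Hilbert modular surface gives a family $M^*$ of dual Asai representations over $\cE$. We write $\cH$ for the coherent sheaf $H^1(\QQ,M^*(-h))$ on the four-dimensional space $\cE\times\Wcy$.

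We define a closed subspace $\cE_Z$ of dimension at most two, on which $k_1=k_2=j-1$. It lies in the zero locus of the smoothing factor $f_c=c^2-c^{2(h-w)}$, where $c$ is congruent to $1$ modulo the tame level.

\begin{lettertheorem}[Theorem \ref{thm:A}]
There is a unique section $\AFc$ of $\cH$ over the complement of $\cE_Z$ with the following property. Let $x=(\Pi,\alpha)$ be a non-critical cuspidal point, and let $h=\nu\chi^{t_1+t_2+j}$ with $\nu$ of finite order and $0\le j\le\min(k_1,k_2)$. Then
\[ \AFc(x,h)=\cR_p(x,h)\cdot\AF^{[\Pi,h]}. \]
The product $\cAF=f_c\cdot\AFc$ extends to all of $\cE\times\Wcy$.
\end{lettertheorem}

Here $\AF^{[\Pi,h]}$ is the Asai--Flach class that is primitive at $p$, and $\cR_p$ is an explicit local factor. The components of $\Pi$ and $\nu$ at $p$ may be ramified. In the situation of \cite{LS} the right-hand side is, up to sign, the expression \eqref{eq:LS} with its first factor removed.

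The modular curve inside the Hilbert modular surface gives a Galois-invariant Hirzebruch--Zagier class $\HZ$ on $\cE_Z$. On the divisor $f_c=0$, the subspace $\cE_Z$ is locally cut out by $\delta=(k_1-k_2)/2$. Let $\partial_\delta$ be the connecting map for multiplication by $\delta$.

\begin{lettertheorem}[Theorems \ref{thm:res} and \ref{thm:locus}]
On the divisor $f_c=0$ we have
\[ \cAF=\pm\frac{c^2\log_p(c)\vol(\Phi)}{\sqrt D}\,\partial_\delta(\HZ). \]
For the standard tame datum, the set $\Sigma$ of points to which $\AFc$ does not extend is the Zariski closure of the set of $(x,\nu\chi^{w+1})$ such that $x=(\Pi,\alpha)$ is cuspidal of small slope and $\Pi$ is $\nu$-distinguished. No other point of $\Sigma$ lies over a cuspidal point of small slope.
\end{lettertheorem}

In the ordinary case there is an integral version. It needs no hypothesis on the residual representation.

\begin{lettertheorem}[Theorem \ref{thm:hida}]
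Over the nearly ordinary Hecke algebra, $\cAF$ comes from an integral Iwasawa cohomology class. The same holds for $\AFc$ over any branch that contains no distinguished form.
\end{lettertheorem}

The non-vanishing of the Asai--Flach classes was left open in \cite{LLZ}, and the reciprocity law of \cite{GLZ} assumes that $p$ splits in $F$. For base-change forms, Theorem B gives non-vanishing without a reciprocity law.

\begin{lettertheorem}[Theorem \ref{thm:nonzero}]
Let $\Pi$ be a cuspidal twist of a base change from $\QQ$, and $\alpha$ a refinement of small slope at any prime $p$. For a suitable tame datum, the restriction of $\cAF$ to $\{(\Pi,\alpha)\}\times\Wcy$ is not torsion.
\end{lettertheorem}

We do not prove non-vanishing on components that miss $\Sigma$. As in \cite{LS}, the tame datum is fixed throughout, and tame norm relations are not discussed.

\subsection{Methods and related work}

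We construct $\cAF$ from a locally analytic branching kernel. This idea is due to Greenberg--Seveso \cite{GS}. Rockwood \cite{Roc} developed it for general spherical pairs, and obtained smoothed classes over small discs around suitable points of finite slope. Our use of multiplicity one to find the factor at $p$ follows \cite{LSZ} and \cite[\S6]{LS}.

The main new step is the study of the divisor $f_c=0$. There the Kummer cocycle of the Siegel units factors through $\GL_2(\Zp)$, and its pushforward is governed by its value on one real quadratic unit. We compute that value from the transformation law of Kubert--Lang \cite{KL}. The answer agrees with what Siegel's formula for partial zeta values and Colmez's $p$-adic class number formula \cite{Col} predict.

Hirzebruch--Zagier classes were put in Hida families by Cauchi--Nicole--Rosso \cite{CNR}. Loeffler--Zerbes \cite{LZ25} detect distinguished forms by means of $p$-adic Asai $L$-functions; Theorem B is a counterpart in Galois cohomology, and its proof uses no $p$-adic $L$-function.

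\section{Background on Hilbert modular surfaces}

\subsection{Notation}

Write $\cO_F=\ZZ[\theta]$ with $\theta-\bar\theta=\sqrt D$, and put $\cO_p=\cO_F\otimes\Zp$ and $F_p=F\otimes\Qp$. Let $\eta$ be the quadratic character of $F$. Fix an isomorphism $\CC\cong\overline\QQ_p$ and a finite extension $E/\Qp$, enlarged when necessary, which receives the two embeddings $\sigma_1,\sigma_2$ of $F$. We view $\sqrt D$ in $E$ through $\sigma_1$.

Let $H=\GL_2\subset G=\operatorname{Res}_{F/\QQ}\GL_2$, and put $n(b)=\stbt1b01$ and $\bt=\stbt p001$. Column vectors in $F_p^2$ are written $v$, and row vectors $y$. Functions of $y$ carry the action $(g\phi)(y)=\phi(yg)$. A sign $\pm$ in a formula for a class or a cocycle depends only on conventions.

Let $X\subset\cO_p^2$ be the set of primitive column vectors, and put
\[ q(v)=\det(v,\bar v)/\sqrt D\in\Zp,\qquad X^\circ=\{v\in X: q(v)\in\Zp^\times\},\qquad v_0=(\theta,1)^{\mathrm t}. \]
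Then $q(v_0)=1$, and $q(gtv)=\det(g)\Nm(t)q(v)$ for $g\in H(\Zp)$ and $t\in\cO_p^\times$. A vector lies in $X^\circ$ exactly when its entries form a $\Zp$-basis of $\cO_p$. Hence $H(\Zp)$ acts simply transitively on $X^\circ$, for every $p$.

\subsection{Shimura varieties and coefficient sheaves}

\begin{definition}\label{def:tame}
A \emph{tame datum} consists of the following.
\begin{itemize}
\item An open compact $K^p\subset G(\Af^p)$ such that $K=K^pG(\Zp)$ is sufficiently small \cite[\S2.2]{LS}, does not contain $-1$, and has $K_H:=K\cap H(\Af)\subset H(\hat\ZZ)$.
\item An integer $N$ prime to $p$ such that $K_H$ contains the principal congruence subgroup of level $N$.
\item A $K_H$-invariant function $\Phi:(\ZZ/N)^2\to\ZZ$ with $\Phi(0)=0$, viewed as a Schwartz function on $(\Af^p)^2$.
\end{itemize}
We put $\vol(\Phi)=p^{-2}\,|(\cO_F/p)^\times|\cdot N^{-2}\sum_{y\bmod N}\Phi(y)$. The \emph{standard} datum has $K^p=U_1(\mathfrak N)^p$ and $N\ZZ=\mathfrak N\cap\ZZ$, and $\Phi$ is the indicator function of $(0,1)$.
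\end{definition}

Let $\iota:Y_H\to Y_G$ be the finite map between the Shimura varieties over $\QQ$ of levels $K_H$ and $K$. A bar denotes base change to $\overline\QQ$. Let $S$ be the set of primes dividing $pND$ or the level of $K$.

The group $\Gamma=\hat\ZZ^\times/\det K_H^p$ is the product of $\Zp^\times$ and a finite group, and we regard it as a cyclotomic Galois group. For a character $h:\Gamma\to B^\times$, the Galois group acts on $B(-h)$ by $h^{-1}$. We normalize canonical models as in \cite{LS,LSZ}. Thus $\pi=\pi_1(Y_H)$ surjects onto $K_H$, the character $\det$ of $K_H$ gives the sheaf $\Zp(-1)$, and $h\circ\det$ gives $B(-h)$. If $h=\nu\chi^m$ with $\nu$ of finite order, we write $\hat h=\nu\|\cdot\|^m$. This is a smooth character of $\Af^\times=\QQ_{>0}\times\hat\ZZ^\times$, where $\nu$ is taken to be trivial on $\QQ_{>0}$.

Our coefficient modules $\cN$ will be Banach spaces with group actions that are continuous for the operator norm. If $\cN^\circ$ is a stable unit ball, we put
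\[ R\Gamma_c(\bY,\cN)=\Big(R\varprojlim_n R\Gamma_c(\bY,\cN^\circ/p^n)\Big)[1/p]. \]
We form this on the pro-\'etale site of $\operatorname{Spec}\QQ$ \cite{BS}, so it is a complex of condensed Galois modules. If the Galois action is forgotten, it is the complex of Banach modules given by a finite triangulation of the Borel--Serre compactification. The condensed structure serves only to make our Galois actions and cocycles continuous.

\begin{lemma}\label{lem:an}
A norm-continuous representation of a compact $p$-adic Lie group on a Banach space is given by a locally analytic map to the algebra of bounded operators.
\end{lemma}

\begin{proof}
Use coordinates $g_1^{a_1}\cdots g_d^{a_d}$ on a uniform subgroup on which $\|g-1\|\le p^{-2}$. The operator $g_i^{a_i}=\exp(a_i\log g_i)$ is analytic in $a_i$.
\end{proof}

\subsection{Asai Galois representations}

An \emph{algebraic weight} is a tuple of integers $\lambda=(k_1,k_2,t_1,t_2)$ with $k_i\ge0$ and $k_1+2t_1=k_2+2t_2=:w$. We realize $V_\lambda=\bigotimes_i\operatorname{Sym}^{k_i}\otimes\det^{t_i}$ as the dual of the space of polynomials of bidegree $(k_1,k_2)$ in $(\sigma_1v,\sigma_2v)$. Put $\HH_\lambda=\varinjlim_{K'}H^2_c(\bY_G(K'),V_\lambda)$. We use the following known facts.
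\begin{itemize}
\item The cuspidal cohomology $\bigoplus_\Pi M(\Pi)\otimes\Pi_{\mathrm f}$ lies in degree $2$, and at each level it is cut out by spherical Hecke operators. If $k_1\ne k_2$ there is no other cohomology. If $k_1=k_2>0$, its complement in $\HH_\lambda$ comes from the boundary \cite{Har}.
\item $M(\Pi)$ is the tensor induction of the absolutely irreducible representation $\rho_\Pi$, so it is semisimple of dimension $4$ (\cite{Nek}; see \cite[\S2.5]{LS}). It is Hodge--Tate with weights $t_1+t_2+\{0,k_1+1,k_2+1,k_1+k_2+2\}$, where $\Qp(-1)$ has weight $1$. The two weights of $\rho_\Pi$ at $\sigma_i$ differ by $k_i+1$ \cite{Ski}.
\item $\Pi$ is essentially tempered \cite{Bla}.
\end{itemize}
Over $F$, the representation $M(\Pi)$ is the tensor product of $\rho_\Pi$ and its conjugate. Schur's lemma and a comparison of Sen weights show that, for every character $h$ of $\Gamma$,
\begin{equation}\label{eq:schur}
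 \dim H^0\big(F,M(\Pi)^*(-h)\big)\le1,\quad\text{and this space is zero if }k_1\neq k_2 .
\end{equation}

\subsection{Distinguished representations}

Let $\nu$ be a Dirichlet character and $\Pi^u$ the unitary normalization of $\Pi$. We call $\Pi$ \emph{$\nu$-distinguished} if $L^S(\As(\Pi^u)\otimes\nu,s)$ has a pole at $s=1$. By \cite{Fli} this is equivalent to the following: the functions $\varphi\cdot(\nu\circ\det)$ on $H(\mathbb A)$, for $\varphi\in\Pi^u$, are invariant under the centre, and one of them has non-zero integral over $\operatorname{PGL}_2(\QQ)\backslash\operatorname{PGL}_2(\mathbb A)$. This forces $k_1=k_2$. Every cuspidal twist of a base change is $\nu$-distinguished for some $\nu$, since its Asai $L$-function is a twisted symmetric square $L$-function times a Dirichlet $L$-function.

Suppose $k_1=k_2=k$, and put $h=\nu\chi^{w+1}$. The polynomial $q^k$ gives an $H$-map $V_\lambda\to\det^w$. At a small level $K'$, restrict to the modular curve, apply this map, and take the trace divided by $[K_H:K'_H]$. This defines a Galois-equivariant \emph{period map}
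\[ \cP_h:\HH_\lambda\to E(-h),\qquad \cP_h(g\xi)=\hat h(\det g)^{-1}\|\det g\|\,\cP_h(\xi)\quad(g\in H(\Af)). \]
For $k=0$ the next statement goes back to Harder--Langlands--Rapoport \cite{HLR}.

\begin{proposition}\label{prop:dist}
The map $\cP_h$ kills the classes coming from the boundary. For cuspidal $\Pi$, the following are equivalent: \textup{(a)} $\Pi$ is $\nu$-distinguished; \textup{(b)} $\cP_h$ is non-zero on $M(\Pi)\otimes\Pi_{\mathrm f}$; \textup{(c)} $H^0(\QQ,M(\Pi)^*(-h))\ne0$.
\end{proposition}

\begin{proof}
A unit $u$ acts on $H^1$ of the unipotent group at a cusp with eigenvalues $\sigma_1(u)^{\pm(2k+2)}$. So a boundary class of degree one restricts to zero on that group, and hence on the boundary of the modular curve. This proves the first claim.

The invariant form on $\Pi_\infty$ is the pairing of a discrete series with its dual. It is non-zero on the vector of weight $(k+2,-k-2)$. On the differential forms attached to this vector, $\cP_h$ is a non-zero multiple of the automorphic period. So (a) implies (b), and (b) clearly implies (c).

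If (c) holds, the conjugate of $\rho_\Pi$ is $\rho_\Pi^\vee(-h)$. The Rankin--Selberg $L$-function $L^S(\As(\Pi^u)\otimes\nu,s)\,L^S(\As(\Pi^u)\otimes\nu\eta,s)$ then has a pole at $s=1$. If the second factor had a pole, (c) would also hold for $\nu\eta$, contradicting \eqref{eq:schur}. So (a) holds.
\end{proof}

\section{The eigenvariety and its Galois cohomology}

\subsection{Weights}

Let $\cW$ be the rigid space of pairs $(\kappa,\tau)$ of characters of $\cO_p^\times$ such that $\kappa\tau^2$ is trivial on $\cO_F^\times\cap K$. Near $1$ we have $\kappa=\sigma_1^{k_1}\sigma_2^{k_2}$ and $\tau=\sigma_1^{t_1}\sigma_2^{t_2}$, for functions $k_i,t_i$ on $\cW$ with $k_1+2t_1=k_2+2t_2=w$. A point is \emph{classical} if these form an algebraic weight. It is then the product of that weight and a pair $(\kappa_0,\tau_0)$ of finite order.

Let $\Wcy$ be the character space of $\Gamma$, with universal character $\bh$. On $\cW\times\Wcy$ define characters
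\[ \bj=\bh\tau^{-1},\quad\bj'=\bj\chi^{-1}\quad\text{of }\Zp^\times;\qquad
 \mu=\kappa\cdot(\bj\circ\Nm)^{-1},\quad\psi=\mu\cdot\Nm\quad\text{of }\cO_p^\times. \]
If $j$ is the derivative of $\bj$, then $(k_1,k_2,w,j)$ are \'etale coordinates, and $\psi=\sigma_1^{k_1+1-j}\sigma_2^{k_2+1-j}$ near $1$.

\begin{definition}
Fix an integer $c>1$ prime to $p$ with $c\equiv1\bmod 6N$. Put
\[ f_c=c^2-\mu(c)^{-1}=c^2\big(1-\psi(c)^{-1}\big),\qquad\delta=\tfrac12(k_1-k_2),\qquad Z=\{\psi=1\}\subset\cW\times\Wcy. \]
\end{definition}

On the smooth divisor $f_c=0$ we have $\psi=(\sigma_1/\sigma_2)^\delta$ near $1$. The function $\delta$ is not a zero-divisor there, and the smooth surface $Z$ is open and closed in its zero scheme.

\subsection{Overconvergent cohomology}\label{ss:oc}

Let $\Omega=\operatorname{Sp}A$ be a connected affinoid open in $\cW$, and let $r\gg0$. Let $\cA$ be the module of functions $f:X\to A$ which are $\Qp$-analytic on the cosets of $p^r\cO_p^2$ and satisfy $f(tv)=\kappa(t)f(v)$. The group $G(\Zp)$ acts by $(gf)(v)=\tau(\det g)^{-1}f(g^{-1}v)$. A choice of local sections of $X\to\mathbb P^1(\cO_p)$ gives $\cA=\cA_0\hat\otimes A$, and we let $\cD=\cA_0'\hat\otimes A$ be the dual module of distributions. Both actions are norm-continuous.

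Apply Shapiro's lemma to the disc $p\cO_p\subset\mathbb P^1(\cO_p)$ and conjugate by $\bt$. This identifies $H^*_c(\bY_G,\cD)$ with the usual overconvergent cohomology of level $\Gamma_0(p)$, so the theory of \cite{Han} and \cite[\S\S5--6]{BH} applies. The Hecke algebra is generated by the spherical operators outside $S$ and the integrally normalized $U_{\mathfrak p}$. We write $U_p$ for the operator attached to $\bt$.

A \emph{chart} is a pair $(\Omega,s)$ for which the cochain complex has a slope $\le s$ decomposition. Then
\[ M=H^2_c(\bY_G,\cD)^{\le s} \]
is a finite $A$-module, independent of $r$ and compatible with shrinking $\Omega$. It is the kernel of a polynomial in $U_p$, so it has a continuous Galois action. By good reduction this action is unramified outside $S$. The Hecke algebras of the charts glue to the eigenvariety $\cE$, and the modules $M^*=\Hom_A(M,A)$ glue to a coherent sheaf on it. We put $\cE_Z=\cE\times_\cW Z\subset\cE\times\Wcy$.

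\begin{lemma}\label{lem:H1}
The $A$-module $H^1_c(\bY_G,\cD)$ is torsion.
\end{lemma}

\begin{proof}
We may replace a component of $Y_G(\CC)$ by its cover attached to a principal congruence subgroup $\Delta\subset\SL_2(\cO_F)$. It is enough to show that $H^0$ of each cusp stabilizer and $H^1(\Delta,\cD)$ are torsion. The two Casimir elements $C_i=H_i^2+2H_i+4Y_iX_i$ act on $\cD$ as $k_i(k_i+2)$.

A vector fixed by a cusp stabilizer is killed, after conjugation, by $X_1$, $X_2$ and $H_1-H_2$. It is therefore killed by $C_1-C_2$, which is a non-zero element of $A$.

A class in $H^1(\Delta,\cD)$ is an extension of $A$ by $\cD$. Since $\Delta$ is finitely generated, it preserves a unit ball, and it acts modulo each $p^n$ through a finite quotient. These are congruence quotients by \cite{Ser}. So the action extends to the adelic closure of $\Delta$. The prime-to-$p$ part of that closure acts trivially, since it has no non-zero continuous homomorphism to $\Zp$. By Lemma \ref{lem:an}, $C_1$ acts on the extension and commutes with $\Delta$. It is zero on $A$ and equals $k_1(k_1+2)$ on $\cD$. Hence $k_1(k_1+2)$ kills the class.
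\end{proof}

\subsection{Classical points}

Let $\lambda\in\Omega$ be classical, and let $I$ be the space of locally constant functions on $X$ of weight $(\kappa_0,\tau_0)$. By integrating against polynomials times elements of $I$, each $\xi\in M\otimes_{A,\lambda}E$ defines a $G(\Zp)$-equivariant map $\xi:I\to\HH_\lambda^{K^p}$.

Let $e_n\in I$ take the value $\kappa_0(t)$ at $t\cdot(z,1)^{\mathrm t}$ for $z\in p^n\cO_p$, and vanish elsewhere. Put $\spe(\xi)=\xi(e_0)$. This map intertwines $U_p$ with $p^{-t_1-t_2}\sum_{b\in\cO_p/p}n(b)\bt$. Only one of the cosets defining $U_p^n$ contributes on the disc $p^n\cO_p$, so
\begin{equation}\label{eq:Up}
 (U_p^n\xi)(e_n)=p^{-n(t_1+t_2)}\,\bt^n\spe(\xi).
\end{equation}

For each prime $\ell$ fix an additive character $\Psi$ of $\QQ_\ell$ of conductor $\ZZ_\ell$. We form Whittaker models using $b\mapsto\Psi((b-\bar b)/\sqrt D)$. A \emph{refinement} of $\Pi$ is a character $\alpha$ of $F_p^\times$ such that $\Pi_p$ has a vector $W_\alpha$ with
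\[ W_\alpha\stbt a001=\alpha(a)\,|\Nm a|\,\mathbf 1_{\cO_p}(a). \]
Put $\alpha_p=\alpha(p)$. The \emph{slope} of $\alpha$ is $v_p(\alpha_p)-t_1-t_2$. A \emph{cuspidal point} of $\cE$ is a point $x$ that comes from such a pair $(\Pi,\alpha)$.

The point $x$ is \emph{non-critical} if $\spe$ identifies the localization of $H^*_c(\bY_G,\cD_\lambda)^{\le s}$ at $x$ with the corresponding classical generalized eigenspace. A point of classical weight has \emph{small slope} if its slope is less than $\min(k_1,k_2)+1$. The control theorem says that $\spe$ is an isomorphism in this range of slopes; it follows from the locally analytic BGG resolution (see \cite[\S3.2]{Han} and \cite[\S6]{BH}). In particular, cuspidal points of small slope are non-critical.

At a non-critical cuspidal point $x$ the cohomology lies only in degree $2$. By Nakayama's lemma, $M$ is then free over $A$ near $x$. The localization $M_x$ of $M\otimes_{A,\lambda}E$ is a sum of copies of $M(\Pi)$. Each $\varphi^p\in(\Pi_{\mathrm f}^p)^{K^p}$ gives a map $i_{\varphi^p}:M(\Pi)\to M_x$, which corresponds under $\spe$ to the vector $\varphi^p\otimes W_\alpha$.

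\begin{lemma}\label{lem:dense}
Let $V$ be $\cW$ or $Z$, and let $Y$ be an irreducible closed subset of $\cE\times_\cW V$ of dimension $\dim V$. Then the points of small slope are Zariski dense in $Y$. We may require that $k_1\ne k_2$ if $V=\cW$, and that $k_1=k_2>0$ if $V=Z$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S6.4]{Che}. The set $Y$ is finite and surjective over a component of a Fredholm hypersurface over $V$. So its image is Zariski open in a component of $V$, and contains a classical weight. Take a point of $Y$ above this weight, and a chart $(\Omega,s)$ around it with $\Omega$ a small polydisc. In this chart, each component of $Y$ is finite and surjective over a small open subset of $V$. The classical weights of the required kind with $\min(k_1,k_2)>s$ are Zariski dense in that subset.
\end{proof}

\subsection{Galois cohomology}

Let $\Omega'\subset\Wcy$ be an affinoid open, and put $B=\cO(\Omega\times\Omega')$.

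\begin{lemma}\label{lem:cyc}
Let $\gamma\in\Gamma$ have infinite order, and let $J$ be a finite $A$-module. If $P\in A[T]$ is monic, then $P(\bh(\gamma))$ is injective on $J\otimes_AB$, and $B/P(\bh(\gamma))$ is flat over $A$. If $\sigma\in\operatorname{Aut}_A(J)$, then $\sigma\otimes\bh(\gamma)^{-1}$ has no non-zero fixed vector in $J\otimes_AB$.
\end{lemma}

\begin{proof}
The ring $B$ is flat over $A$, and $P(\bh(\gamma))$ is not a zero-divisor in any closed fibre. The first assertion follows from the local criterion for flatness. For the second, take $P$ with $P(\sigma)=0$; then $P(\bh(\gamma))$ kills every fixed vector.
\end{proof}

In particular $B/f_c$ is flat over $A$. Put $\cN=M^*\otimes_AB(-\bh)$. Applying the lemma to Frobenius elements acting on $\cN(-1)$, we see that every class in $H^1(\QQ,\cN)$ is unramified outside $S$. So these groups are finite over $B$ and commute with flat base change (cf.\ \cite[\S1]{Pot}). They define a coherent sheaf $\cH$ on $\cE\times\Wcy$.

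We will use the following \emph{leading term argument} twice. Let $J$ be a Galois module that is finite free over a Noetherian local ring with maximal ideal $\mathfrak m$. If $J$ has a non-zero invariant vector, then so does $J/\mathfrak m$. Indeed, that vector has a non-zero leading term in some $J\otimes\mathfrak m^i/\mathfrak m^{i+1}$.

\begin{proposition}\label{prop:tf}
The sheaf $\cH$ is torsion-free over $\cW\times\Wcy$. Equivalently, $H^0(\QQ,\cN/g)=0$ for every non-zero-divisor $g\in B$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:cyc} gives $H^0(\QQ,\cN)=0$, so $H^1(\QQ,\cN)[g]=H^0(\QQ,\cN/g)$. The module $\cN$ is reflexive over the regular ring $B$, so all associated primes of $\cN/g$ have height one. Hence the support $Y$ of the torsion subsheaf is empty or of pure dimension $3$.

In a chart, choose a Galois element $\sigma$ that has infinite order in $\Gamma$, lies in the pro-$p$ part of $\Gamma$, and acts trivially modulo $p$ on a stable lattice of $M^*$. It is killed by a monic polynomial $P\equiv(T-1)^d\bmod p$. The set $Y$ lies in the locus $P(\bh(\sigma))=0$, which is finite over $\Omega$. Thus $Y$ is finite over $\cE$.

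If $Y$ is non-empty, Lemma \ref{lem:dense} gives a point $(x,h)\in Y$ where $x$ has small slope and $k_1\ne k_2$. Such an $x$ is cuspidal, and $\cN$ is free near it. The leading term argument gives $H^0(\QQ,M(\Pi)^*(-h))\ne0$, which contradicts \eqref{eq:schur}.
\end{proof}

\section{Asai--Flach classes}

\subsection{Classes of finite level}

We use the Poincar\'e dual of the usual pushforward construction. Let $\bz:C\to J[-1]$ be a morphism in the derived category of Galois modules which is zero on $H^1(C)$. Taking $H^2$ of its fibre gives an extension $\AJ(\bz)$ of $H^2(C)$ by $J$. This extension is functorial in $C$ and in $J$.

Let $P_n$ be the space of homogeneous polynomials of degree $n$ in $y$. Let $\Phi'$ be a Schwartz function on $\Af^2$ with $\Phi'(0)=0$. Beilinson's Eisenstein class $\Eis^n(\Phi')$ is an extension of $P_n$ by $\Qp(1)$ on a modular curve of small enough level. It depends $H(\Af)$-equivariantly on $\Phi'$ \cite[\S7]{LSZ}.

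Let $\lambda$ be algebraic, let $0\le j\le\min(k_1,k_2)$, and put $n=k_1+k_2-2j$ and $h=\nu\chi^{t_1+t_2+j}$. The polynomial
\begin{equation}\label{eq:CG}
 q(v)^j\,\sigma_1(yv)^{k_1-j}\,\sigma_2(yv)^{k_2-j}
\end{equation}
gives an $H$-map $V_\lambda\to P_n\otimes\det^{t_1+t_2+j}$. Restrict to the modular curve, apply this map, cup with $\Eis^n(\Phi')$, and take the trace divided by $[K_H:K_H']$. The result is a morphism
\[ R\Gamma_c(\bY_G(K'),V_\lambda)\to R\Gamma_c(\bY_H(K'_H),E(1-h))[1]\to E(-h)[-1]. \]
A vector $\varphi\in\Pi_{\mathrm f}$ maps $M(\Pi)[-2]$ into the cuspidal summand of the source. So we obtain a class
\[ \AF^h(\varphi,\Phi')\in H^1(\QQ,M(\Pi)^*(-h)), \]
which is independent of $K'$. It satisfies $\AF^h(g\varphi,g\Phi')=\hat h(\det g)^{-1}\AF^h(\varphi,\Phi')$ for $g\in H(\Af)$, as in \cite[\S6.2]{LS}.

\subsection{The factor at $p$}

Give $H(\Zp)$ and $n(\Zp)$ volume one, and put
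\[ \mathcal Z(W,\Phi_p,s)=\int_{n(\Qp)\backslash H(\Qp)}W(g)\,\Phi_p((0,1)g)\,\hat h(\det g)\,|\det g|^s\,dg . \]
Let $L_p(s)$ be the local Asai factor that generates the fractional ideal of these integrals. Let $\mathcal Z^\circ$ be the value of $\mathcal Z/L_p$ at $s=0$. By \cite{Loe}, the forms on $\Pi_p\otimes\mathcal S(\Qp^2)$ that transform by $\hat h^{-1}\circ\det$ make up a space of dimension at most one. So $\mathcal Z^\circ$ spans this space.

\begin{definition}
The \emph{$p$-primitive class} $\AF^{[\Pi,h]}(\varphi^p)$ is defined by
\[ \AF^h(\varphi^p\otimes W,\Phi\otimes\Phi_p)=\mathcal Z^\circ(W,\Phi_p)\cdot\AF^{[\Pi,h]}(\varphi^p). \]
For a character $\beta$ of $\Qp^\times$, let $\cG(\beta)=\int_{p^{-n}\Zp}\Psi(a)\beta(a)\,da$ for $n\gg0$, understood by analytic continuation. For $x=(\Pi,\alpha)$, put
\[ \cR_p(x,h)=\lim_{s\to0}\cG\big(\alpha\hat h_p|\cdot|^s\big)/L_p(s). \]
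\end{definition}

If $\beta$ is unramified then $\cG(\beta)=(1-\beta(p)^{-1})/(1-\beta(p)/p)$. Otherwise $\cG(\beta)$ is a non-zero multiple of a primitive Gauss sum.

\begin{remark}
Suppose that $F$ and $\Pi$ are unramified at $p$, and that $h=\chi^m$. Then $\cR_p(x,h)=(1-p^m/\alpha_p)\cR(p^{-1-m})$, and $\mathcal Z^\circ$ is $1$ on the spherical data. The Clebsch--Gordan map of \cite{LLZ} corresponds, up to sign, to $\sqrt D^{\,j}j!\binom{k_1}j\binom{k_2}j$ times \eqref{eq:CG}. So for the standard datum and the new vector, $\AF^{[\Pi,h]}$ is the last factor of \eqref{eq:LS}, up to sign.
\end{remark}

We postpone the proof of the following local formulae to \S\ref{s:local}. Put $W_n=\alpha_p^{-n}\,n(\theta)\bt^nW_\alpha$, and let $\Phi_n$ be the indicator function of $(0,1)+p^n\Zp^2$.

\begin{proposition}\label{prop:local}
Let $n\gg0$.
\begin{enumerate}
\item[(a)] We have $|H(\ZZ/p^n)|\cdot\mathcal Z^\circ(W_n,\Phi_n)=\cR_p(x,h)$.
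\item[(b)] Suppose instead that $\Pi$ is $\nu$-distinguished and $h=\nu\chi^{w+1}$. On $M(\Pi)\otimes\Pi_{\mathrm f}$, the map $\cP_h$ is the product of a non-zero form on $M(\Pi)$ and local forms $\cP_\ell$ on $\Pi_\ell$. If $\nu$ is unramified at $\ell$, then $\cP_\ell$ is non-zero on the new vector. If $\alpha$ has small slope, then $\cP_p(W_n)\ne0$.
\end{enumerate}
\end{proposition}

\section{Siegel units in weight $-2$}

\subsection{The Kummer cocycle}

Let $\mathcal Y\subset\Zp^2$ be the set of primitive row vectors. For a function $\phi:\mathcal Y\to\ZZ$ that is constant modulo $p^n$, put
\[ {}_cg(\phi)=\prod_{y\bmod Np^n}\big({}_cg_{y/Np^n}\big)^{\Phi(y)\phi(y)}, \]
where the ${}_cg_a$ are Kato's Siegel units \cite[\S1]{Kat}. By the distribution relation, this is independent of $n$. It is $K_H$-equivariant in $\phi$. Choose compatible $p$-power roots of these units on a basis of the free abelian group of such $\phi$. Kummer theory then gives a weakly continuous cocycle
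\[ \eis_c:\pi\to\Hom\big(C(\mathcal Y,\Zp),\Zp(1)\big). \]
A theorem of Kings (\cite{Kin}; see \cite[\S4.4]{KLZ} and \cite[\S7]{LSZ}) computes its moments. For locally constant $\phi$, the restriction of $\eis_c$ to $\phi\cdot P_n$, at any level fixing $\phi$, has class
\begin{equation}\label{eq:kings}
 c^2\Eis^n(\Phi\otimes\phi)-c^{-n}\Eis^n\big(\Phi\otimes\phi(c^{-1}\,\cdot)\big).
\end{equation}

We also need the Siegel functions $g_a$ on the upper half plane, for $a\in\QQ^2\smallsetminus\ZZ^2$ \cite[Ch.~2, \S1]{KL}. They are modular units with cyclotomic Fourier coefficients, and ${}_cg_a=g_a^{c^2}/g_{ca}$ up to a root of unity. For $b\in\ZZ^2$, and for $\gamma\in\SL_2(\ZZ)$ congruent to $1$ modulo $12$, they satisfy
\begin{equation}\label{eq:klein}
 g_a\circ\gamma=g_{a\gamma},\qquad g_{a+b}=(-1)^{b_1b_2+b_1+b_2}\,e^{\pi i\det(a,b)}\,g_a .
\end{equation}

Let $C_c\subset C(\mathcal Y,\Zp)$ be the module of functions with $\phi(cy)=c^{-2}\phi(y)$.

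\begin{proposition}\label{prop:cong}
The restriction of $\eis_c$ to $C_c$ is inflated from a cocycle on $H(\Zp)$.
\end{proposition}

\begin{proof}
Let $\phi\in C_c$, and choose a locally constant, integer-valued $\phi_n\equiv\phi\bmod p^n$. Then $c^2\phi_n(y)-\phi_n(c^{-1}y)=p^nm(y)$ with $m(y)\in\ZZ$. Since $c\equiv1\bmod N$, we obtain
\begin{equation}\label{eq:root}
 {}_cg(\phi_n)=\zeta\cdot U^{p^n},\qquad U=\prod_{y\bmod L}g_{y/L}^{\Phi(y)m(y)} .
\end{equation}
Here $L/N$ is a power of $p$ modulo which $\phi_n$ is constant, the representatives $y$ are arbitrary, and $\zeta$ is a root of unity. So ${}_cg(\phi_n)$ is a $p^n$-th power on the full tower of modular curves. It follows that $\eis_c(\sigma)(\phi)=0$ for $\sigma\in\ker(\pi\to K_H)$.

On $K_H^p$, the map $\sigma\mapsto\eis_c(\sigma)(\phi)$ is then a continuous homomorphism to $\Zp$. It is zero, because $K_H^p$ has an open subgroup that is a product of pro-$\ell$ groups and groups $\GL_2(\ZZ_\ell)$, with $\ell\ne p$.
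\end{proof}

\subsection{The value on a real quadratic unit}

Fix a totally positive unit $u\ne1$ of $F$ with $u\equiv1\bmod 12Np$. Define $\gamma_u\in\SL_2(\ZZ)$ by $\gamma_uv_0=uv_0$. In this subsection we identify a row vector $y$ with $yv_0\in\cO_p$. Then $y\gamma_u=yu$, and $\det(y,y')=(y\bar y'-\bar yy')/\sqrt D$. Let $\phi_0(y)=\Nm(y)^{-1}$ on $\cO_p^\times$, extended by zero. This function lies in $C_c$ and is fixed by $\gamma_u$.

\begin{proposition}\label{prop:const}
We have $\displaystyle\eis_c(\gamma_u)(\phi_0)=\pm2c^2\log_p(c)\vol(\Phi)\,\frac{\log_pu}{\sqrt D}$.
\end{proposition}

\begin{proof}
Write $[a]$ for the least positive residue of $a$ modulo $p^n$, and take $\phi_n(y)=[\Nm(y)^{-1}]$ on $\cO_p^\times$. The unit ${}_cg(\phi_n)$ is fixed by $\gamma_u$. So the value we want is $\pm\lim_n\omega_n$, where
\[ \omega_n=\frac1{2\pi i}\int_z^{\gamma_uz}d\log{}_cg(\phi_n)\in\ZZ . \]
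We use \eqref{eq:root} with $L=Np^n$. Here $m(y)=m_a:=(c^2[a]-[c^2a])/p^n$, where $a=\Nm(y)^{-1}$.

Let $d$ be the order of $u$ modulo $p^n$. Every orbit of $u$ on the relevant classes $y\bmod L$ has length $d$. Choose the representatives in \eqref{eq:root} to be $yu^i$, where $0\le i<d$ and $y$ runs over a set $\mathcal T\subset\cO_F$ of orbit representatives. By \eqref{eq:klein}, the quotient $(U\circ\gamma_u)/U$ telescopes to
\[ \prod_{y\in\mathcal T}\big(g_{yu^d/L}/g_{y/L}\big)^{\Phi(y)m(y)}. \]
Up to sign, this is the exponential of $\pi iL^{-2}\sum_{\mathcal T}\Phi(y)m(y)\det(y,yu^d)$. Therefore
\begin{equation}\label{eq:omega}
 2\omega_n\equiv\frac{u^{-d}-u^d}{N^2p^n\sqrt D}\sum_{y\in\mathcal T}\Phi(y)\,m(y)\Nm(y)\pmod{p^n}.
\end{equation}
The factor in front of the sum lies in $\Zp$.

Let $S_n\subset(\ZZ/p^n)^\times$ be the group of norms. Each $a\in S_n$ arises from the same number of orbits in $(\cO_F/p^n)^\times$. So modulo $p^n$, the sum in \eqref{eq:omega} is
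\[ \Big(\sum_{y\bmod N}\Phi(y)\Big)\frac{|(\cO_F/p^n)^\times|}{d\,|S_n|}\sum_{a\in S_n}\frac{m_a}a . \]
Multiplication by $c^2$ permutes $S_n$. As in Lerch's formula for Fermat quotients, this gives
\[ c^{2|S_n|}=\prod_{a\in S_n}\frac{c^2[a]}{[c^2a]}\equiv1+p^nc^{-2}\sum_{a\in S_n}\frac{m_a}a\pmod{p^{2n}} . \]
The ratios $d/p^n$, $|S_n|/p^n$ and $|(\cO_F/p^n)^\times|/p^{2n}$ are constant for large $n$. Up to errors that tend to zero $p$-adically, we therefore have
\[ \sum_{a\in S_n}\frac{m_a}a=2c^2\,\frac{|S_n|}{p^n}\log_pc,\qquad\frac{u^{-d}-u^d}{p^n}=-2\,\frac d{p^n}\log_pu . \]
Substituting in \eqref{eq:omega} gives $\lim\omega_n=-2c^2\log_p(c)\vol(\Phi)\log_p(u)/\sqrt D$.
\end{proof}

\section{Families of Asai--Flach classes}

\subsection{The smoothed class}\label{ss:constr}

Fix a chart and an affinoid $\Omega'$. Define a kernel $\cK:X\times\mathcal Y\to B$ by
\[ \cK(v,y)=\bj(q(v))\,\mu(yv), \]
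where both characters are extended by zero to non-units. This function is locally analytic, and satisfies
\[ \cK(tv,y)=\kappa(t)\cK(v,y),\qquad\cK(gv,yg^{-1})=\bj(\det g)\cK(v,y)\quad(g\in H(\Zp)). \]
For $r$ large, $y\mapsto\cK(\cdot,y)$ is a continuous map to $\cA\hat\otimes_AB$. Hence
\[ b(\sigma)(v)=\eis_c(\sigma)\big(\cK(v,\cdot)\big) \]
is a norm-continuous cocycle of $\pi$ with values in $\cA\hat\otimes_AB(1-\bh)$. It defines an extension of $\iota^*\cD$ by $B(1-\bh)$ on $Y_H$. Restriction, cup product with $b$, and the trace give an $A$-linear morphism
\[ \bz:R\Gamma_c(\bY_G,\cD)\to B(-\bh)[-1]. \]

By Lemma \ref{lem:H1}, $\bz$ is zero on $H^1$. Restricting $\AJ(\bz)$ to $M$ gives an extension of $M$ by $B(-\bh)$. Its class in $\Ext^1_A(M,A)\otimes_AB(-\bh)$ is Galois-invariant, so it is zero by Lemma \ref{lem:cyc}. The extension thus splits over $A$, and the splitting is continuous because $M$ is finitely presented. We obtain a class
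\[ \cAF\in H^1\big(\QQ,\Hom_A(M,B(-\bh))\big)=H^1(\QQ,\cN). \]
The construction is functorial in $\Omega$, $\Omega'$, $r$ and $s$. So these classes glue to a global section $\cAF$ of $\cH$.

\begin{proposition}\label{prop:interp}
Let $x=(\Pi,\alpha)$ be a non-critical cuspidal point, and let $h=\nu\chi^{t_1+t_2+j}$ with $0\le j\le\min(k_1,k_2)$. For every $\varphi^p\in(\Pi^p_{\mathrm f})^{K^p}$,
\[ i_{\varphi^p}^*\big(\cAF(x,h)\big)=f_c(x,h)\,\cR_p(x,h)\,\AF^{[\Pi,h]}(\varphi^p). \]
\end{proposition}

\begin{proof}
At this point, $\cK$ is the product of \eqref{eq:CG} and a locally constant function $\cK_0\in I\otimes\mathcal S(\Qp^2)$. Pull back to a level $K'$ at which $\cK_0$ is invariant. By \eqref{eq:kings}, the specialization of $\bz$ is $f_c$ times the classical morphism of \S4.1, evaluated on the test datum $\cK_0$.

The classical morphism need not vanish on $H^1$. Choose a spherical Hecke operator $T$ that kills $H^1_c(\bY_G(K'),V_\lambda)$ and acts as $1$ on $\Pi$, and apply the functoriality of $\AJ$ to $\bz\circ T$. This shows that the left-hand side is
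\[ f_c\cdot\AF^h\big((\xi\otimes1)(\cK_0)\otimes\Phi\big), \]
where $\xi:I\to\Pi_{\mathrm f}$ is the $G(\Zp)$-map induced by $i_{\varphi^p}$.

The group $H(\ZZ/p^n)$ acts simply transitively on the support of $\cK_0$, taken modulo $p^n$ and modulo scaling of $v$. Indeed, we can scale $v$ so that $yv=1$, and then $v\in X^\circ$ determines $y$. Also $g\cK_0=\nu(\det g)^{-1}\cK_0$. So for $n\gg0$,
\[ \cK_0=\sum_{g\in H(\ZZ/p^n)}\nu(\det g)\;g\big(n(\theta)e_n\otimes\Phi_n\big). \]
By equivariance, all terms contribute equally. By \eqref{eq:Up} we have $\xi(n(\theta)e_n)=\varphi^p\otimes W_n$. Proposition \ref{prop:local}(a) now gives the formula.
\end{proof}

\subsection{The residue formula}

Put $Q(v)=\bj'(q(v))$ on $X^\circ$, extended by zero. The group $H(\Zp)$ acts on $B(1-\bh)$-valued functions on $X$ by $(g*f)(v)=\bj'(\det g)f(g^{-1}v)$, and this action fixes $Q$. Let $B_Z$ be the ring of functions on $Z\cap(\Omega\times\Omega')$. Over $B_Z$ we have $Q(tv)=\kappa(t)Q(v)$. So $Q$ gives a map of sheaves $\iota^*\cD\to B_Z(1-\bh)$.

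\begin{definition}
The \emph{Hirzebruch--Zagier class} is the Galois-equivariant map $\HZ:M\to B_Z(-\bh)$ obtained by restricting to $Y_H$, applying $Q$, and taking the trace.
\end{definition}

Put $R=B/f_c$. Since $R$ is $A$-flat, $\cN/f_c=\Hom_A(M,R(-\bh))$. So $H^1(\QQ,\cN/f_c)$ is a subgroup of the group of extensions of $M$ by $R(-\bh)$. For a non-zero-divisor $e\in R$ and an equivariant map $\varphi:M\to(R/e)(-\bh)$, let $\partial_e(\varphi)$ be the pullback along $\varphi$ of
\[ 0\to R(-\bh)\xrightarrow{\;e\;}R(-\bh)\to(R/e)(-\bh)\to0 . \]
As $B_Z$ is a direct factor of $R/\delta$, the extension $\partial_\delta(\HZ)$ is defined.

\begin{theorem}\label{thm:res}
We have $\displaystyle\cAF\bmod f_c=\pm\frac{c^2\log_p(c)\vol(\Phi)}{\sqrt D}\,\partial_\delta(\HZ)$.
\end{theorem}

\begin{proof}
We work over $R$, where $\mu(c)=c^{-2}$. Each function $\cK(v,\cdot)$ then lies in $C_c\hat\otimes R$. By Proposition \ref{prop:cong}, $b$ is a cocycle on $H(\Zp)$.

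\emph{Step 1: a primitive of $b$.} For $v\in X^\circ$ put $\beta(g,v)=b(g)(v)/Q(v)$. Then
\[ \beta(gg',v)=\beta(g,v)+\beta(g',g^{-1}v),\qquad\beta(g,tv)=\psi(t)\beta(g,v). \]
Since $H(\Zp)$ acts simply transitively on $X^\circ$, we can define $P:X^\circ\to R$ by $P(g^{-1}v_0)=\beta(g,v_0)$. The cocycle relation gives
\[ P(g^{-1}v)-P(v)=\beta(g,v). \]
Lemma \ref{lem:an}, applied to the extension defined by $b$, shows that $g\mapsto b(g)$ is locally analytic. So $P$ is locally analytic. We enlarge $r$ so that $P$ is analytic on the cosets of $p^r\cO_p^2$; this does not change $M$.

\emph{Step 2: making the primitive homogeneous.} For $t\in\cO_p^\times$, the function $P(tv)-\psi(t)P(v)$ is $H(\Zp)$-invariant. So it equals the constant $a(t)=P(tv_0)$. These constants satisfy $a(tt')=a(t)+\psi(t)a(t')$. Put $\epsilon=\psi(u)-1$, which is not a zero-divisor in $R$. Comparing $a(tu)$ with $a(ut)$ gives
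\begin{equation}\label{eq:comm}
 \epsilon\,a(t)=(\psi(t)-1)\,a(u).
\end{equation}
It follows that $\epsilon P+a(u)$ is homogeneous with character $\psi$. Hence $Q_1=Q\cdot(\epsilon P+a(u))$ lies in $\cA\hat\otimes_AR$, and
\[ g*Q_1-Q_1=\epsilon\,b(g),\qquad Q_1\equiv a(u)Q\bmod\epsilon . \]

\emph{Step 3: passing to cohomology.} The extension defined by $b$ is $R(1-\bh)\oplus\cD$, with action $g(z,d)=(gz+b(g)(gd),gd)$. By Step 2, the map $(z,d)\mapsto\epsilon z+Q_1(d)$ to $R(1-\bh)$ is equivariant. So this extension is the pullback of $R\xrightarrow{\epsilon}R\to R/\epsilon$, twisted by $1-\bh$, along $a(u)Q$. Let $\HZ':M\to(R/\epsilon)(-\bh)$ be the map induced by $a(u)Q$. By functoriality,
\begin{equation}\label{eq:eps}
 \cAF\bmod f_c=\pm\partial_\epsilon(\HZ').
\end{equation}

\emph{Step 4: the constant.} The elements $c$ and $u$ topologically generate an open subgroup of $\cO_p^\times$. So over $R/\epsilon$ the character $\psi$ factors through a finite group. Thus $R/\epsilon$ is the product of $B_Z$ and a ring in which the elements $\psi(t)-1$ generate the unit ideal. In the second factor, $a(u)=0$ by \eqref{eq:comm}. In $B_Z$ we have $\cK(v_0,\cdot)=\phi_0$, so
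\[ a(u)=\beta(\gamma_u^{-1},v_0)=-\eis_c(\gamma_u)(\phi_0). \]
Finally, $\epsilon=\exp(2\delta\log_p\sigma_1u)-1$ near $Z$. Therefore $\partial_\epsilon(\HZ)=(2\log_p\sigma_1u)^{-1}\partial_\delta(\HZ)$. The theorem follows from \eqref{eq:eps} and Proposition \ref{prop:const}.
\end{proof}

\begin{theorem}[Theorem A]\label{thm:A}
Over the complement of $\cE_Z$, we have $\cAF=f_c\cdot\AFc$ for a section $\AFc$ of $\cH$. It is the only section over this set such that
\[ i_{\varphi^p}^*\big(\AFc(x,h)\big)=\cR_p(x,h)\AF^{[\Pi,h]}(\varphi^p) \]
for all $x$, $h$ and $\varphi^p$ as in Proposition \ref{prop:interp}. In particular, it does not depend on $c$.
\end{theorem}

\begin{proof}
The class $\partial_\delta(\HZ)$ is supported on $\cE_Z$. So away from $\cE_Z$, Theorem \ref{thm:res} shows that $\cAF$ is locally divisible by $f_c$. The quotients are unique by Proposition \ref{prop:tf}, so they glue. The formula follows from Proposition \ref{prop:interp}, since $f_c(x,h)\ne0$.

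Suppose that the difference of two such sections is non-zero. As $\cH$ is torsion-free, its support contains a four-dimensional component. By Lemma \ref{lem:dense}, it contains a point $(x,h)$ where $x$ has small slope, $k_1\ne k_2$, and $h$ has finite order. Take a small chart around this point, on which $M$ is free.

The points of Proposition \ref{prop:interp} with $k_1\ne k_2$ and $k_1,k_2\gg s$ are Zariski dense in this chart. At these points the $U_{\mathfrak p}$ act semisimply, since a repeated eigenvalue has slope growing with the weight. So the images of the maps $i_{\varphi^p}$ span the fibre, and the difference specializes to zero. On a dense Zariski open set, Galois cohomology is locally free and commutes with specialization. Hence the difference is torsion near $(x,h)$, and therefore zero there. This is a contradiction.
\end{proof}

\subsection{The singular locus}

Let $\Sigma\subset\cE_Z$ be the set of points to which $\AFc$ does not extend. If $\vol(\Phi)=0$, it is empty by Theorem \ref{thm:res}. Call $(x,h)$ a \emph{period point} if $x=(\Pi,\alpha)$ is cuspidal of small slope, $k_1=k_2$, $h=\nu\chi^{w+1}$, and $\cP_h$ is non-zero on $M(\Pi)\otimes\Pi_{\mathrm f}^{K^p}$.

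\begin{lemma}\label{lem:period}
Every period point $(x,h)$ lies on $\cE_Z$, and $\HZ$ is non-zero on $M_x$. Conversely, let $(x,h)\in\cE_Z$ have small slope and $k_1>0$. If $\HZ$ is non-zero on $M_x$, then $(x,h)$ is a period point.
\end{lemma}

\begin{proof}
At a classical point of $Z$ we have $Q=q^kQ_0$ with $Q_0\in I$, and $\HZ(\xi)=\cP_h(\xi(Q_0))$. The group $H(\Zp)$ permutes transitively the $d_n$ discs of level $p^n$ in $X^\circ/\cO_p^\times$. For $n\gg0$, the restriction of $Q_0$ to the disc around $v_0$ is $n(\theta)e_n$. Hence
\begin{equation}\label{eq:HZ}
 \HZ(\xi)=d_n\,\cP_h\big(\xi(n(\theta)e_n)\big).
\end{equation}
The converse statement follows, because $\cP_h$ kills boundary classes.

Now let $(x,h)$ be a period point. By \eqref{eq:Up} and Proposition \ref{prop:local}(b), there is $\xi\in M_x$ with $\cP_h(\xi(n(\theta)e_n))\ne0$. For $t\in\cO_p^\times$, define $g_t\in H(\Zp)$ by $g_tv_0=tv_0$. Then $\det g_t=\Nm t$, and $g_t$ multiplies $n(\theta)e_n$ by $\tau_0(\Nm t)^{-1}\kappa_0(t)^{-1}$. The equivariance of $\cP_h$ forces $\kappa_0=(\nu\tau_0^{-1})\circ\Nm$. Since also $j=k+1$, we have $\psi=1$. So the point lies on $\cE_Z$, and \eqref{eq:HZ} gives $\HZ(\xi)\ne0$.
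\end{proof}

\begin{theorem}[Theorem B]\label{thm:locus}
Suppose $\vol(\Phi)\ne0$.
\begin{enumerate}
\item[(i)] The ideal of denominators of $\AFc$ is the annihilator of $\HZ$. The set $\Sigma$ is empty or of pure dimension $2$, and it is the Zariski closure of the set of period points.
\item[(ii)] If $x=(\Pi,\alpha)$ is cuspidal of small slope and $(x,h)\in\Sigma$, then $h=\nu\chi^{w+1}$ and $\Pi$ is $\nu$-distinguished.
\item[(iii)] For the standard tame datum, every pair $(x,\nu\chi^{w+1})$ with $x$ cuspidal of small slope and $\Pi$ $\nu$-distinguished is a period point.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a function $t$ on $\cE\times\Wcy$, the section $t\cdot\AFc$ is regular exactly when $t$ kills $\cAF\bmod f_c$. The kernel of $\partial_\delta$ is the image of $H^0(\QQ,\cN/f_c)$, which is zero by Proposition \ref{prop:tf}. So Theorem \ref{thm:res} gives the first claim, and $\Sigma$ is the support of $\HZ$. This support has pure dimension $2$, since $\Hom_A(M,B_Z)$ is torsion-free over $B_Z$.

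By Lemma \ref{lem:period}, $\Sigma$ contains the period points. By Lemma \ref{lem:dense}, each component of $\Sigma$ meets a small chart around a classical point of $Z$. Let $t$ be a function on this chart that vanishes at all period points, and suppose that $M$ has $d$ generators. By Lemma \ref{lem:period}, $t^d\HZ$ vanishes at every classical point of $Z$ with $k_1>s$. These points are dense, so $t^d\HZ=0$. Thus $t$ vanishes on $\Sigma$.

(ii) The point lies on $\cE_Z$, so $k_1=k_2$ and $h=\nu\chi^{w+1}$. Near it, $M$ is free and $\HZ$ is a non-zero invariant vector. The leading term argument gives $H^0(\QQ,M(\Pi)^*(-h))\ne0$. Now apply Proposition \ref{prop:dist}.

(iii) Here $\Gamma=\Zp^\times$, so $\nu$ is unramified outside $p$. The new vector away from $p$ is fixed by $K^p$, and Proposition \ref{prop:local}(b) applies.
\end{proof}

\subsection{Integrality in Hida families}

Let $\Lambda$ be the Iwasawa algebra over $\cO_E$ whose generic fibre is $\cW$, and put $\Lambda'=\Lambda[[\Gamma]]$. Let $\cD_\Lambda$ be the profinite module dual to the continuous $\kappa$-homogeneous functions $X\to\Lambda$. Let $M_\Lambda$ be the $U_p$-ordinary part of $H^2_c(\bY_G,\cD_\Lambda)$. By Hida theory (\cite{Hid}; compare \cite[\S3]{LS}), $M_\Lambda$ is finite over $\Lambda$, and $M_\Lambda\otimes_\Lambda A$ is the slope zero part of $H^2_c(\bY_G,\cD)$.

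Let $\mathfrak a$ be any ideal of the Hecke algebra of $M_\Lambda$, for instance a minimal prime. Put $L=M_\Lambda[\mathfrak a]$ and $L^*=\Hom_\Lambda(L,\Lambda)$. Write $H^1_{\mathrm{Iw}}(L^*)=H^1(\QQ,L^*\otimes_\Lambda\Lambda'(-\bh))$. For the standard datum this is Iwasawa cohomology over $\QQ(\mu_{p^\infty})$.

\begin{theorem}[Theorem C]\label{thm:hida}
The restriction of $\cAF$ to $L$ comes from a class in $H^1_{\mathrm{Iw}}(L^*)$. Suppose that no cuspidal point of $V(\mathfrak a)$ is $\nu$-distinguished for a character $\nu$ of $\Gamma$. Then this class lies in $f_c\cdot H^1_{\mathrm{Iw}}(L^*)$.
\end{theorem}

\begin{proof}
Repeat \S\ref{ss:constr} with $(\Lambda,\Lambda',\cD_\Lambda,L)$ in place of $(A,B,\cD,M)$, taking limits over finite quotients. The cocycle $b$ is integral, because $\eis_c$ and $\cK$ are. The morphism $\bz$ is zero on $H^1$, since $\Lambda'$ embeds in the product of the rings $B$. Lemma \ref{lem:cyc} holds with the same proof. This gives the class.

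Steps 1--3 of the proof of Theorem \ref{thm:res} hold over $R=\Lambda'/f_c$. They involve no denominators, and now $P$ need only be continuous. So \eqref{eq:eps} holds with a map $\HZ':L\to(R/\epsilon)(-\bh)$, and it is enough to prove that $\HZ'=0$.

After twisting $\bh$ by $\chi$, the elements $\psi(c)$ and $\psi(u)$ become group elements of the Iwasawa algebra $\Lambda'$, and they span a subgroup of rank two. So $\epsilon$ is not a zero-divisor in $R$, and $R/\epsilon$ is the Iwasawa algebra of a quotient group. In particular $R/\epsilon$ is reduced and has no $p$-torsion. We can therefore test the vanishing of $\HZ'$ on a dense set of points of the generic fibre.

Off $Z$, the map $\HZ'$ vanishes by \eqref{eq:comm}. At a classical point of $Z$ with $k_1>0$, it is a multiple of \eqref{eq:HZ}. By \eqref{eq:Up}, this is the period of a $G(\Qp)$-translate of a class in $\spe(L)\otimes E$. The cuspidal components of such a class belong to points of $V(\mathfrak a)$. So the period is zero by Proposition \ref{prop:dist}.
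\end{proof}

\subsection{Non-vanishing}

\begin{theorem}[Theorem D]\label{thm:nonzero}
Suppose $\vol(\Phi)\ne0$, and let $(x,h)$ be a period point. Then $\cAF(x,h)\ne0$ in $H^1(\QQ,M_x^*(-h))$, and the restriction of $\cAF$ to $\{x\}\times\Wcy$ is not torsion.
\end{theorem}

This implies the statement in the introduction. A cuspidal twist of a base change is $\nu$-distinguished for some $\nu$. By Proposition \ref{prop:dist}, each of its refinements of small slope gives a period point once $K^p$ is small enough.

\begin{proof}
Shrink the chart and replace $M$ by its free summand at $x$, of rank $4m$. For small $\delta$, put $\varrho_\delta(t)=\exp\big(\frac\delta2\log_p(\sigma_1t/\sigma_2t)\big)$. Consider the curve $(\kappa\varrho_\delta^2,\tau\varrho_\delta^{-1},h)$ through the given point. It lies in the divisor $f_c=0$, and $\delta=(k_1-k_2)/2$ is a coordinate on it. Let $J$ be the pullback of $\cN$ to $E[[\delta]]$, and let
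\[ \partial:H^0(\QQ,J/\delta)\to H^1(\QQ,J/\delta) \]
be the connecting map for $J/\delta^2$. By Theorem \ref{thm:res} and Lemma \ref{lem:period}, $\cAF(x,h)=\partial z$ for some $z\ne0$.

We claim that $\partial$ is injective. Let $\Theta$ be the Sen operator of $J$ \cite{Sen}. By density of classical weights in the chart, its characteristic polynomial is
\[ (T^2-\delta^2)^m\,\big(T^2-(k+1)^2\big)^m . \]
Over $\CC_p[[\delta]]$, split $J$ as $J_0\oplus J_1$ according to these two factors. The operator $\Theta$ is invertible on $J_1$. Since $J/\delta$ is Hodge--Tate, $\Theta$ is zero on $J_0/\delta$. Its determinant on $J_0$ is $\pm\delta^{2m}$, so $\Theta/\delta$ is invertible on $J_0$. Hence the kernel of $\Theta$ on $J/\delta^2$ lies in $\delta J$. This kernel contains the Galois invariants, which proves the claim. So $\cAF(x,h)\ne0$.

Suppose that the restriction to $\{x\}\times\Wcy$ is torsion. Since $M_x$ is semisimple, the value at $h$ of a torsion class has the form $\log_p\chi\cup z'$, with $z'\in H^0(\QQ,J/\delta)$. Then $z$ has a lift $\tilde z\in J/\delta^2$ such that
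\begin{equation}\label{eq:lift}
 (\sigma-1)\tilde z=\delta\log_p\chi(\sigma)\,z'\qquad\text{for all }\sigma .
\end{equation}

There is an inert prime $\ell\notin S$ whose Frobenius $\sigma$ has trace different from $2$ on $V=M(\Pi)^*(-h)$. Otherwise Chebotarev's theorem would give $[V]-[V\otimes\eta]=2[1]-2[\eta]$, which contradicts \eqref{eq:schur}.

Let $\mathcal T_\ell$ and $\mathcal S_\ell$ be the Hecke operators at $\ell$. The character $\kappa\tau^2$ is constant along the curve. So a power of $\mathcal S_\ell$ is constant on $J$, and hence so is $\mathcal S_\ell$. Since $\Pi$ is $\nu$-distinguished, $\ell^2\mathcal S_\ell=h(\sigma)^2$. By density of classical weights, $\sigma$ satisfies the inert Asai polynomial. On $J$ this reads
\[ (\sigma^2-1)(\sigma^2-b_\ell\sigma+1)=0,\qquad b_\ell=\mathcal T_\ell/h(\sigma), \]
and $b_\ell(x)\ne2$ is the trace of $\sigma$ on $V$. Apply $(\sigma+1)(\sigma^2-b_\ell\sigma+1)$ to \eqref{eq:lift}. We obtain $2(2-b_\ell(x))\log_p(\ell)\,z'=0$. So $z'=0$ and $\partial z=0$, a contradiction.
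\end{proof}

\section{Proof of the local formulae}\label{s:local}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For a prime $\ell$ and $W$ in the Whittaker model of $\Pi_\ell$, put
\[ \mathcal I_\ell(W,s)=\int_{\QQ_\ell^\times}W\stbt a001\,\hat h(a)\,|a|^{s-1}\,d^\times a, \]
where $\ZZ_\ell^\times$ has volume one. Since $\theta-\bar\theta=\sqrt D$, we have, for $a\in\Qp^\times$,
\[ W_n\stbt a001=p^{-2n}\,\Psi(a)\,\alpha(a)\,|a|^2\,\mathbf 1_{p^{-n}\Zp}(a). \]
Therefore
\begin{equation}\label{eq:mellin}
 \mathcal I_p(W_n,s)=p^{-2n}(1-p^{-1})^{-1}\,\cG\big(\alpha\hat h_p|\cdot|^s\big).
\end{equation}

(a) The function $\Phi_n((0,1)g)$ is supported on the product of the group $\stbt**01$ and the principal congruence subgroup of level $p^n$. For $n\gg0$, the latter subgroup fixes $W_n$ and $\hat h\circ\det$. Hence
\[ \mathcal Z(W_n,\Phi_n,s)=p^{-2n}(1-p^{-2})^{-1}\,\mathcal I_p(W_n,s). \]
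Since $|H(\ZZ/p^n)|=p^{4n}(1-p^{-1})(1-p^{-2})$, the claim follows from \eqref{eq:mellin}.

(b) Each $\Pi_\ell$ is essentially tempered, and by Proposition \ref{prop:dist} it has a non-zero form with the equivariance of $\cP_h$. Such a form is unique up to a scalar, and is given by the convergent integral $\mathcal I_\ell(W,0)$. For non-split $\ell$ this is proved in \cite{AKT}, and for split $\ell$ it is the usual pairing of Kirillov models. So $\cP_h$ factors as claimed, with $\cP_\ell$ a non-zero multiple of $\mathcal I_\ell(\cdot,0)$.

Let $\nu$ be unramified at $\ell$, and let $W$ be the new vector (compare \cite{AM}). According as $\ell$ is inert, ramified or split, $\mathcal I_\ell(W,0)$ equals
\[ \frac1{(1-aT)(1-bT)},\qquad\frac{1+abT}{(1-a^2T)(1-b^2T)},\qquad
 \frac{1-aba'b'T^2}{(1-aa'T)(1-ab'T)(1-ba'T)(1-bb'T)} . \]
Here $|T|=\ell^{-1}$, and $a,b,a',b'$ are the inverse roots, possibly zero, of the local $L$-factors of $\Pi^u$. They have absolute value at most $1$, so all three expressions are non-zero.

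Finally, by \eqref{eq:mellin}, $\cP_p(W_n)$ vanishes only if the character $\alpha\hat h_p$ of $\Qp^\times$ is trivial. The valuation of its value at $p$ is the slope of $\alpha$ minus $k+1$, and this is negative when the slope is small.
\end{proof}

\end{document}
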